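\documentclass[reqno]{amsart}

\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{xcolor}
\usepackage{ytableau}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\defin}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\setZ}{\mathbb{Z}}
\newcommand{\symS}{\mathfrak{S}}
\newcommand{\schur}{\mathrm{s}}
\newcommand{\groth}{\mathfrak{G}}
\newcommand{\laurent}{\mathcal{L}}
\DeclareMathOperator{\rowMap}{\mathtt{rowDiv}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cont}{cont}

\title{Partition division maps, key polynomials and atom positivity}
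\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The partition division map $\rowMap_k$ keeps the monomials whose exponents are all multiples of $k$, and divides these exponents by $k$. Alexandersson and Dai expanded the image of a skew Schur function using $k$-Yamanouchi tableaux, and conjectured that the image of every key polynomial is atom-positive. We extend their rule to key polynomials and flagged skew Schur polynomials, where it gives the coefficient of every atom indexed by a monotone composition. We then disprove the conjecture for every $k\ge2$. Negative coefficients occur already for atoms indexed by compositions with a single descent.
\medskip

\noindent\textbf{Keywords:} Key polynomials; Demazure atoms; partition division; $k$-Yamanouchi tableaux.
\medskip

\noindent\textbf{AMS Classification 2020:} 05E05; 05E10; 14M15.
\end{abstract}

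\maketitle

\section{Introduction}

The linear map that sends $x^{k\alpha}$ to $x^\alpha$ and kills all other monomials was shown by Stanley to preserve Schur positivity~\cite[Theorem~2.4]{Stanley1996}. Alexandersson and Dai~\cite{AD} call it the partition division map $\rowMap_k$. They proved that the coefficient of $\schur_\nu$ in $\rowMap_k(\schur_{\lambda/\mu})$ counts the $k$-Yamanouchi tableaux of shape $\lambda/\mu$ and content $k\nu$. In a later paper~\cite{ADe}, they proved that the map also preserves positivity in the elementary basis.

Key polynomials $\kappa_\gamma$ are nonsymmetric generalizations of Schur polynomials, and each is a sum of Demazure atoms $A_\beta$. A symmetric polynomial is atom-positive exactly when it is Schur-positive. Alexandersson and Dai found that $\rowMap_k(\kappa_\gamma)$ need not be key-positive, and conjectured that it is always atom-positive~\cite[Section~5.5]{AD}. This would be the nonsymmetric form of Stanley's theorem.

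We settle this conjecture. On the positive side, the $k$-Yamanouchi rule extends to all key polynomials: if $\beta$ is weakly decreasing or weakly increasing, then the coefficient of $A_\beta$ in $\rowMap_k(\kappa_\gamma)$ counts an explicit set of tableaux. The rule of Alexandersson and Dai is a special case. On the negative side, one descent in $\beta$ is enough to destroy positivity. For every $k\ge2$ and every $r>k$, there are compositions $\beta$ and $\gamma$ such that
\[
 \beta_{r+1}<\dots<\beta_n<\beta_1<\dots<\beta_r
 \qquad\text{and}\qquad
 [A_\beta]\rowMap_k(\kappa_\gamma)<0 .
\]
The conjecture is therefore false for every $k$ except the trivial value $k=1$. The proof uses a limiting argument and does not produce a small example.

For a prime $p$, the map $\rowMap_p$ describes the effect of Frobenius contraction on characters. Gros and Kaneda~\cite{GK} proved that Frobenius contraction preserves good filtrations, and counted the multiplicities by $(p-1)\rho$-dominant paths. Dominant elements of Demazure crystals occur in the decomposition theorems of Lakshmibai, Littelmann, and Magyar~\cite{LLM} and Joseph~\cite{Joseph}. Our positive rule is close to these results, and we prove it with the classical reflection involution of~\cite{Littelmann,RS}.

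Two other atom-positivity conjectures were recently disproved. Hodges~\cite{Hodges} showed that a product of two key polynomials need not be atom-positive, and Alexandersson~\cite{Alex} found counterexamples for flagged LLT polynomials. Like Hodges, we start from the duality of Fu and Lascoux~\cite{FL} and use compositions with widely spaced entries. The rest of the argument is different. We collect a family of atom coefficients into one Laurent polynomial and show that it takes a negative value at a positive point. The obstruction is that the sequence
\[
 \frac{(km-1)!}{m!\,(m+1)!\dotsm(m+r-1)!},\qquad m\ge1,
\]
is not log-convex when $r>k$.

Section~\ref{sec:prelim} fixes notation and recalls the duality between keys and atoms. Section~\ref{sec:monotone} contains the tableau rule (Theorem~\ref{thm:rule}). In Section~\ref{sec:negative}, we compute stable atom coefficients (Proposition~\ref{prop:stable}) and disprove the conjecture (Theorem~\ref{thm:negative}). Section~\ref{sec:applications} gives consequences of the two theorems and states what remains open.

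\section{Preliminaries}\label{sec:prelim}

Let $\laurent=\mathbb Q[x_1^{\pm1},\dots,x_n^{\pm1}]$. The group $\symS_n$ acts by $\sigma x_i=x_{\sigma(i)}$, and we define $\sigma\alpha$ for $\alpha\in\setZ^n$ by $\sigma(x^\alpha)=x^{\sigma\alpha}$. We write $s_i$ for the simple transpositions, $w_0$ for the longest permutation, and $\rho=(n-1,\dots,1,0)$. A \defin{descent} of $\alpha$ is an index $i$ with $\alpha_i>\alpha_{i+1}$. We call $\alpha$ \defin{monotone} if it is weakly increasing or weakly decreasing.

For a rational function $f$, let $f^{(k)}=f(x_1^k,\dots,x_n^k)$. The \defin{partition division map} on $\laurent$ is determined by
\[
 [x^\alpha]\rowMap_k(f)=[x^{k\alpha}]f .
\]
It commutes with $\symS_n$, and $\rowMap_k(g^{(k)}f)=g\rowMap_k(f)$ for $f,g\in\laurent$.

\subsection{Keys and atoms}

The \defin{isobaric divided differences} are
\[
 \pi_if\coloneqq\frac{x_if-x_{i+1}s_if}{x_i-x_{i+1}} .
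\]
They satisfy the braid relations, so $\pi_u$ is defined for $u\in\symS_n$. We have (see~\cite[Chapter~II]{Macdonald})
\begin{equation}\label{eq:piw0}
 \pi_{w_0}f=\sum_{\sigma\in\symS_n}\sigma\Bigl(f\prod_{i<j}(1-x_j/x_i)^{-1}\Bigr).
\end{equation}

\begin{definition}[{See~\cite{LS90}}]
The \defin{key polynomials} $\kappa_\alpha$ and the \defin{atoms} $A_\alpha$, for $\alpha\in\setZ^n$, are given by $\kappa_\alpha=A_\alpha=x^\alpha$ if $\alpha$ is weakly decreasing, and by
\[
 \kappa_{s_i\alpha}=\pi_i\kappa_\alpha,\qquad A_{s_i\alpha}=(\pi_i-1)A_\alpha
 \qquad\text{if }\alpha_i>\alpha_{i+1}.
\]
\end{definition}

Both families are bases of $\laurent$, and multiplication by $x_1\dotsm x_n$ adds $(1^n)$ to the index. We write $[A_\beta]f$ for a coefficient in the atom basis. The Schur polynomial $\schur_\nu$ is the sum of $A_\alpha$ over the distinct rearrangements $\alpha$ of $\nu$.

Put
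\[
 \Delta\coloneqq\prod_{i<j}(1-x_i/x_j)=\sum_{\sigma}\sgn(\sigma)\,x^{\rho-\sigma\rho},
 \qquad
 \chi_\alpha\coloneqq\sum_\sigma\sigma\bigl(x^\alpha/\Delta\bigr).
\]
By~\eqref{eq:piw0}, $\chi_\alpha=\pi_{w_0}x^{w_0\alpha}$. It is a symmetric Laurent polynomial, and it equals $\kappa_\alpha$ if $\alpha$ is weakly increasing. Since $\Delta/\sigma\Delta=\sgn(\sigma)x^{\rho-\sigma\rho}$, we have
\begin{equation}\label{eq:weyl}
 \Delta\chi_\alpha=\sum_\sigma\sgn(\sigma)\,x^{\rho-\sigma\rho+\sigma\alpha}.
\end{equation}

The duality of Fu and Lascoux~\cite[Theorem~15]{FL}, in the form given in~\cite[Section~2.1]{Hodges}, states that
\begin{equation}\label{eq:duality}
 [A_\beta]f=[x^0]\bigl(f\,\kappa_{-\beta}\,\Delta\bigr).
\end{equation}

\begin{lemma}\label{lem:extract}
Let $f\in\laurent$ and $\beta\in\setZ^n$.
\begin{enumerate}
\item[(a)] If $\beta_i>\beta_{i+1}$, then $[A_\beta]f=[A_{s_i\beta}]\pi_if$.
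\item[(b)] If $\beta$ is weakly increasing, then $[A_\beta]f=[x^\beta]\Delta f=\sum_\sigma\sgn(\sigma)[x^{\sigma\rho-(\rho-\beta)}]f$.
\item[(c)] If $\beta$ is weakly decreasing, then $[A_\beta]f=\sum_\sigma\sgn(\sigma)[x^{\sigma(\beta+\rho)-\rho}]f$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $f,g\in\laurent$, the product $\bigl((\pi_if)g-f(\pi_ig)\bigr)\Delta$ is antisymmetric in $x_i$ and $x_{i+1}$, so its constant term is zero. Part (a) follows from this, \eqref{eq:duality}, and $\kappa_{-\beta}=\pi_i\kappa_{-s_i\beta}$. In (b) we have $\kappa_{-\beta}=x^{-\beta}$. In (c) we have $\kappa_{-\beta}=\chi_{-\beta}$, and we apply~\eqref{eq:weyl}.
\end{proof}

\subsection{Stretched operators}

Every product of the $\pi_i$ has the form $D=\sum_\sigma c_\sigma\sigma$, where the $c_\sigma$ are rational functions. Let $D^{(k)}\coloneqq\sum_\sigma c_\sigma^{(k)}\sigma$. The assignment $D\mapsto D^{(k)}$ respects composition, and
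\[
 \pi_i^{(k)}f=\frac{x_i^kf-x_{i+1}^ks_if}{x_i^k-x_{i+1}^k}.
\]

\begin{lemma}\label{lem:stretch}
Let $D$ be a product of the $\pi_i$, let $f\in\laurent$, and put $R\coloneqq\Delta^{(k)}/\Delta$. Then $R\,D^{(k)}f\in\laurent$, and
\begin{equation}\label{eq:intertwine}
 \Delta\, D\bigl(\rowMap_k(f)\bigr)=\rowMap_k\bigl(\Delta^{(k)}D^{(k)}f\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Write $D=\sum_\sigma c_\sigma\sigma$ and fix $\sigma$. Apply $D$ to $\prod_{i<j}(x_i-z_j)$, and then set $z_j=x_{\sigma(j)}$. Only the term indexed by $\sigma$ survives, so $c_\sigma\prod_{i<j}(x_{\sigma(i)}-x_{\sigma(j)})$ lies in $\laurent$. Hence $\Delta c_\sigma\in\laurent$. It follows that $\Delta^{(k)}D^{(k)}f=\sum_\sigma(\Delta c_\sigma)^{(k)}\sigma f$ lies in $\laurent$. Applying $\rowMap_k$ to each term gives~\eqref{eq:intertwine}.

The operator $\pi_i^{(k)}$ preserves the ring of rational functions that are regular at $(1,\dots,1)$. Indeed, its numerator is antisymmetric in $x_i$ and $x_{i+1}$, and $(x_i^k-x_{i+1}^k)/(x_i-x_{i+1})$ is a unit in this ring. Thus $D^{(k)}f$ has no pole along any hyperplane $x_i=x_j$. Therefore $\Delta^{(k)}D^{(k)}f$ vanishes on all these hyperplanes and is divisible by $\Delta$.
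\end{proof}

For fixed $r\ge1$ and $0\le d\le e\le n-r$, let
\[
 \varpi_j\coloneqq\pi_j\pi_{j+1}\dotsm\pi_{j+r-1},\qquad
 \Pi_{d,e}\coloneqq\varpi_e\varpi_{e-1}\dotsm\varpi_{d+1}.
\]
The operator $\Pi_{d,e}$ acts on the variables $x_{d+1},\dots,x_{e+r}$.

\begin{lemma}\label{lem:sym}
Let $f$ be a rational function that is symmetric in $x_{d+1},\dots,x_{d+r}$ and independent of $x_{d+r+1},\dots,x_{e+r}$. Then
\[
 \Pi_{d,e}^{(k)}f=\sum_{S}f(x_S)\prod_{i\in S,\ j\in[d+1,e+r]\setminus S}(1-x_j^k/x_i^k)^{-1},
\]
where $S$ runs over the $r$-subsets of $[d+1,e+r]$, and $f(x_S)$ is obtained by substituting the variables indexed by $S$ for $x_{d+1},\dots,x_{d+r}$.
\end{lemma}
\begin{proof}
We may assume that $d=0$ and $e+r=n$. Let $w_1$ be the longest element of $\symS_r\times\symS_{n-r}$. Then $\pi_{w_0}=\Pi_{0,n-r}\pi_{w_1}$ and $\pi_{w_1}^{(k)}f=f$, so $\Pi_{0,n-r}^{(k)}f=\pi_{w_0}^{(k)}f$. Group the terms of the stretched form of~\eqref{eq:piw0} by cosets of $\symS_r\times\symS_{n-r}$. The sum over each coset simplifies to the stated term because $\pi^{(k)}_{w_1}1=1$.
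\end{proof}

\section{The expansion of \texorpdfstring{$\rowMap_k(\kappa_\gamma)$}{rowDiv of a key}: monotone coefficients}\label{sec:monotone}

\subsection{String-closed sets of words}

Let $w$ be a word in the letters $1,\dots,n$, with content $\cont(w)$, and fix $i<n$. Regard each $i$ as an opening parenthesis and each $i+1$ as a closing parenthesis. The unmatched letters form a subword $(i+1)^{\varepsilon_i(w)}\,i^{\varphi_i(w)}$. The \defin{$i$-string} of $w$ consists of the words obtained by replacing this subword by a word $(i+1)^a\,i^b$ of the same length. All words in the string have the same matched pairs.

The $d$-th unmatched $i+1$ ends the shortest prefix in which the letters $i+1$ outnumber the letters $i$ by $d$. Thus $w$ is a \defin{$k$-ballot word} in the sense of~\cite{AD} exactly when $\varepsilon_i(w)<k$ for all $i$. We identify a tableau with its reverse reading word, which lists the rows from top to bottom, each from right to left. A tableau is \defin{$k$-Yamanouchi} if this word is $k$-ballot.

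\begin{definition}
A word $w$ is \defin{weakly $k$-ballot} if $\min\{\varepsilon_i(w),\varphi_i(w)\}<k$ for all $i$. A finite set $B$ of words is \defin{string-closed} if it contains the $i$-string of $w$ whenever $w\in B$ and $\varepsilon_i(w)>0$. We write $f_B\coloneqq\sum_{w\in B}x^{\cont(w)}$.
\end{definition}

\begin{example}\label{ex:closed}
The following sets are string-closed.
\begin{enumerate}
\item[(a)] The semistandard tableaux of shape $\lambda/\mu$ with entries at most $n$. This set is a union of $i$-strings for each $i$, and $f_B=\schur_{\lambda/\mu}$.
\item[(b)] The tableaux in (a) whose entries in row $j$ are at most $b_j$, where $b_1\le b_2\le\dotsb$. Indeed, if there is an unmatched $i+1$ in row $j$, then every unmatched $i$ lies in row $j$ or below, where the bound is at least $i+1$. Here $f_B$ is a flagged skew Schur polynomial.
\item[(c)] The \defin{Demazure crystal} $B_\gamma$ of a weak composition $\gamma$. For a partition $\gamma$, it consists of the tableau of shape and content $\gamma$. If $\gamma_i>\gamma_{i+1}$, then $B_{s_i\gamma}$ is the union of the $i$-strings that meet $B_\gamma$. Kashiwara~\cite[Section~3]{Kashiwara} proved that $f_{B_\gamma}=\kappa_\gamma$. He also proved that an $i$-string meets $B_\gamma$ in the empty set, in the whole string, or only in its element with $\varepsilon_i=0$.
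\end{enumerate}
\end{example}

\subsection{The tableau rule}

\begin{theorem}\label{thm:rule}
Let $k\ge1$, let $B$ be string-closed, and let $\beta$ be monotone. Then
\[
 [A_\beta]\rowMap_k(f_B)=\bigl|\{w\in B:\cont(w)=k\beta\text{ and $w$ is weakly $k$-ballot}\}\bigr| .
\]
In particular, this holds for $f_B=\kappa_\gamma$ with $B=B_\gamma$. If $\beta$ is weakly decreasing, then the words counted are the $k$-ballot words in $B$ of content $k\beta$.
\end{theorem}
\begin{proof}
Let $(p,q)=(\rho,\beta+\rho)$ if $\beta$ is weakly decreasing, and $(p,q)=(\rho-\beta,\rho)$ otherwise. Both vectors are strictly decreasing, and $q-p=\beta$. By Lemma~\ref{lem:extract}, the coefficient is the sum of $\sgn(\sigma)$ over the pairs $(\sigma,w)\in\symS_n\times B$ with
\[
 kp+\cont(w)=\sigma(kq).
\]
Call $w$ \emph{good} if $kp+\cont(v)$ is strictly decreasing for every prefix $v$ of $w$.

Suppose that $w$ is not good, and let $v$ be the shortest prefix for which the condition fails. Write its last letter as $i+1$, and put $d=k(p_i-p_{i+1})\ge1$. This letter is the $d$-th unmatched $i+1$ in $w$. With $\varepsilon=\varepsilon_i(w)\ge d$ and $\varphi=\varphi_i(w)$, define $w'$ by replacing the unmatched subword
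\[
 (i+1)^{\varepsilon}\,i^{\varphi}\quad\text{by}\quad (i+1)^{d+\varphi}\,i^{\varepsilon-d}.
\]
Then $w'\in B$, since $B$ is string-closed. The prefix $v$ is unchanged, so the same construction takes $w'$ back to $w$. The difference between entries $i$ and $i+1$ of $kp+\cont(w)$ is $d+\varphi-\varepsilon$, and for $w'$ it is $\varepsilon-d-\varphi$. Hence $kp+\cont(w')=s_i\sigma(kq)$, and the pairs $(\sigma,w)$ and $(s_i\sigma,w')$ cancel.

If $w$ is good, then $\sigma(kq)$ is strictly decreasing. Thus $\sigma$ is the identity and $\cont(w)=k\beta$. A word of this content satisfies $\varphi_i-\varepsilon_i=k(\beta_i-\beta_{i+1})$. It is good exactly when $\varepsilon_i<k(p_i-p_{i+1})$ for all $i$, or equivalently, when $\varphi_i<k(q_i-q_{i+1})$ for all $i$. For weakly decreasing $\beta$, this says $\varepsilon_i<k$, and we have $\varepsilon_i\le\varphi_i$. For weakly increasing $\beta$, it says $\varphi_i<k$, and we have $\varphi_i\le\varepsilon_i$.
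\end{proof}

\begin{example}
Let $k=2$ and $\gamma=(0,3,1,4)$. The tableaux in $B_\gamma$ of content $(2,2,2,2)$ are
\[
\ytableausetup{boxsize=1.1em}
\ytableaushort{1122,334,4}\qquad
\ytableaushort{1124,233,4}\qquad
\ytableaushort{1124,234,3}
\]
The first has $\varepsilon_1=2$ and the third has $\varepsilon_3=2$, while the second is $2$-Yamanouchi. Hence $A_{(1,1,1,1)}$ has coefficient $1$ in $\rowMap_2(\kappa_\gamma)$, in agreement with the expansion in~\cite[Section~5.5]{AD}.
\end{example}

\section{The expansion of \texorpdfstring{$\rowMap_k(\kappa_\gamma)$}{rowDiv of a key}: negative coefficients}\label{sec:negative}

Throughout this section, $k\ge2$ and $r\ge2$ are fixed. We first show that the coefficients of a certain Laurent polynomial $C_u$ are atom coefficients. We then evaluate $C_u$ at positive points, and find a limit of these values, suitably normalized, that is negative.

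\subsection{Stable coefficients}

The \defin{double Grothendieck polynomials}~\cite{LS82} are defined by
\[
 \groth_{w_0}(x;z)=\prod_{i+j\le n}(1-z_j/x_i),\qquad
 \groth_{us_i}=\pi_i\groth_u\quad\text{if }u(i)>u(i+1).
\]
All operators act on the variables $x$ only.

\begin{lemma}\label{lem:key}
Write $\groth_u=\sum_\eta P_\eta(x)z^\eta$. If $\alpha$ is strictly increasing and $\gamma=(\alpha_{u(1)},\dots,\alpha_{u(n)})$, then
\[
 \kappa_\gamma=\sum_\eta P_\eta\,\chi_{\alpha+\eta}.
\]
\end{lemma}
\begin{proof}
Each $\chi_{\alpha+\eta}$ is symmetric, so both sides satisfy the same recursion under the $\pi_i$. It suffices to take $u=w_0$. The right side is then
\[
 \sum_\sigma\sigma\bigl(x^\alpha/\Delta\bigr)\prod_{i+j\le n}(1-x_{\sigma(j)}/x_i).
\]
The product vanishes unless $\sigma=w_0$, in which case it equals $w_0\Delta$. The sum is therefore $x^{w_0\alpha}=\kappa_\gamma$.
\end{proof}

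\begin{definition}
For $n>r$ and $u\in\symS_n$, let $\Pi=\Pi_{0,n-r}$ and
\[
 C_u(x)\coloneqq R(x)\cdot\bigl(\Pi^{(k)}\groth_u\bigr)(x;z)\big|_{z=x}
 =\sum_\eta x^\eta\,R\,\Pi^{(k)}P_\eta .
\]
\end{definition}

By Lemma~\ref{lem:stretch}, $C_u$ is a Laurent polynomial. Note that $R=\prod_{i<j}\sum_{m=0}^{k-1}(x_i/x_j)^m$ is positive at every point with positive coordinates.

\begin{proposition}\label{prop:stable}
Let $u\in\symS_n$ and $\xi\in\setZ^n$. For a positive integer $N$, put $\delta=(N,2N,\dots,nN)$, $\alpha=k\delta-\xi$, and
\[
 \gamma=(\alpha_{u(1)},\dots,\alpha_{u(n)}),\qquad
 \beta=(\delta_{n-r+1},\dots,\delta_n,\delta_1,\dots,\delta_{n-r}).
\]
For all sufficiently large $N$, we have $[A_\beta]\rowMap_k(\kappa_\gamma)=[x^\xi]C_u$.
\end{proposition}
\begin{proof}
Sort $\beta$ into $\delta$ by moving $\delta_1$ to the left past the $r$ largest entries, then $\delta_2$, and so on. Each step swaps a descent. Parts (a) and (b) of Lemma~\ref{lem:extract}, followed by~\eqref{eq:intertwine}, give
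\[
 [A_\beta]\rowMap_k(\kappa_\gamma)
 =[x^\delta]\,\Delta\,\Pi\bigl(\rowMap_k(\kappa_\gamma)\bigr)
 =[x^{k\delta}]\,\Delta^{(k)}\Pi^{(k)}\kappa_\gamma .
\]
For large $N$, the entries of $\alpha$ are positive and strictly increasing. The operator $\Pi^{(k)}$ commutes with multiplication by symmetric functions. Thus Lemma~\ref{lem:key} and~\eqref{eq:weyl} give
\[
 \Delta^{(k)}\Pi^{(k)}\kappa_\gamma
 =\sum_\eta\bigl(R\,\Pi^{(k)}P_\eta\bigr)\,\Delta\chi_{\alpha+\eta}
 =\sum_\sigma C_{u,\sigma}\,x^{\sigma\alpha},
\]
where
\[
 C_{u,\sigma}=\sgn(\sigma)\sum_\eta x^{\rho-\sigma\rho+\sigma\eta}\,R\,\Pi^{(k)}P_\eta .
\]
These are Laurent polynomials by Lemma~\ref{lem:stretch}, and they do not depend on $N$. If $\sigma$ is not the identity, then $k\delta-\sigma\alpha=k(\delta-\sigma\delta)+\sigma\xi$ lies outside the support of $C_{u,\sigma}$ for large $N$. The identity contributes $[x^\xi]C_u$.
\end{proof}

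\subsection{Products of disjoint cycles}

For $1\le p\le q<n$, let $c_{p,q}\coloneqq s_qs_{q-1}\dotsm s_p$. In one-line notation, this permutation is obtained from the identity by moving $q+1$ to position $p$.

\begin{lemma}\label{lem:cycles}
We have
\begin{equation}\label{eq:cycle}
 \groth_{c_{p,q}}=\sum_{i=1}^p\frac{\prod_{j\le q}(1-z_j/x_i)}{\prod_{j\le p,\,j\ne i}(1-x_j/x_i)} .
\end{equation}
If $u=c_{p_1,q_1}\dotsm c_{p_h,q_h}$, where $q_l+1<p_{l+1}$ for all $l<h$, then $\groth_u=\prod_l\groth_{c_{p_l,q_l}}$.
\end{lemma}
\begin{proof}
We use the formula of Fomin and Kirillov~\cite{FK}; see also~\cite[Corollary~5.4]{KM}. Label each cell $(i,j)$ with $i+j\le n$ by $s_{i+j-1}$. Read the cells by rows from top to bottom, and from right to left within a row. Then
\[
 \groth_u=\sum_D(-1)^{|D|-\ell(u)}\prod_{(i,j)\in D}(1-z_j/x_i),
\]
where $D$ runs over the sets of cells whose word has Demazure product $u$.

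For $u=c_{1,q}$, the only such set consists of the first $q$ cells of the first row. Hence $\groth_{c_{p,q}}=\pi_{p-1}\dotsm\pi_1\prod_{j\le q}(1-z_j/x_1)$, and~\eqref{eq:cycle} is the case $k=r=1$ of Lemma~\ref{lem:sym}.

In the second statement, letters with indices in different intervals $[p_l,q_l]$ commute. A word therefore has Demazure product $u$ exactly when all its indices lie in these intervals, and its subword in each $[p_l,q_l]$ has Demazure product $c_{p_l,q_l}$. The sum over $D$ factors accordingly.
\end{proof}

We now describe the values of $C_u$ for such permutations. Below, $S$, $T$, and $Z$ are finite sets of positive real numbers, and $E$ is a symmetric function of $y=(y_1,\dots,y_r)$. For $|S|=r$, we write $E(S^{-1})$ for the value of $E$ at $(1/a)_{a\in S}$.

\begin{definition}
For $|Z|\ge r$, let
\[
 I_Z(E)\coloneqq\sum_{S\subseteq Z,\ |S|=r}E(S^{-1})\prod_{a\in S,\ b\in Z\setminus S}(1-b^k/a^k)^{-1}.
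\]
Put
\[
 Q_T(v)\coloneqq\prod_{b\in T}(1-bv),\qquad
 G_T(y)\coloneqq\sum_{i=1}^rQ_T(y_i)\prod_{j\ne i}\frac{y_j}{y_j-y_i}.
\]
Finally, define $\Phi_TE$ at the points $S^{-1}$ with $|S|=r$ and $S\cap T=\varnothing$ by
\[
 (\Phi_TE)(S^{-1})\coloneqq I_{S\cup T}(E\,G_T).
\]
\end{definition}

Multiplying $G_T$ by the Vandermonde determinant gives an antisymmetric polynomial. Thus $G_T$ is a symmetric polynomial, and its degree in each variable is at most $|T|$.

\begin{proposition}\label{prop:nested}
Let $h\ge1$, and let $T_1,\dots,T_h,Z$ be pairwise disjoint, each with at least $r$ elements. Put $n_l=|T_1|+\dots+|T_l|$, with $n_0=0$, and $n=n_h+|Z|$. Let $\tau=(\tau_1,\dots,\tau_n)$ list the elements of $T_1,\dots,T_h,Z$, one set after another, and let
\[
 u=\prod_{l=1}^hc_{n_{l-1}+r,\;n_l}\in\symS_n .
\]
Then $C_u(\tau)=R(\tau)\cdot I_Z(\Phi_{T_h}\dotsm\Phi_{T_1}1)$.
\end{proposition}
\begin{proof}
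Set $z=\tau$. Since $r\ge2$, Lemma~\ref{lem:cycles} gives $\groth_u=\Gamma_1\dotsm\Gamma_h$, where $\Gamma_l$ is the polynomial~\eqref{eq:cycle} with $p=n_{l-1}+r$ and $q=n_l$. We also have
\[
 \Pi=\Pi_{n_h,n-r}\,\Pi_{n_{h-1},n_h}\dotsm\Pi_{n_0,n_1}.
\]
The factor $\Gamma_l$ is symmetric in $x_1,\dots,x_{n_{l-1}+r}$, so it commutes with $\Pi^{(k)}_{n_{j-1},n_j}$ for $j<l$. Hence $\Pi^{(k)}\groth_u=\Pi^{(k)}_{n_h,n-r}H_h$, where
\[
 H_0=1,\qquad H_l=\Pi^{(k)}_{n_{l-1},n_l}(\Gamma_lH_{l-1}).
\]
By induction, $H_l$ depends only on $x_1,\dots,x_{n_l+r}$ and is symmetric in the last $r$ of these variables. So Lemma~\ref{lem:sym} applies at each step.

We claim that the substitution $x_j=\tau_j$ for $j\le n_l$ turns $H_l$ into
\[
 (\Phi_{T_l}\dotsm\Phi_{T_1}1)(1/x_{n_l+1},\dots,1/x_{n_l+r}).
\]
Assume this for $l-1$. The operator $\Pi^{(k)}_{n_{l-1},n_l}$ does not involve the variables $x_j$ with $j\le n_{l-1}$, so we may substitute for these first. In~\eqref{eq:cycle}, the terms with $i\le n_{l-1}$ then vanish. In the other terms, the factors with $j\le n_{l-1}$ cancel. Thus $\Gamma_l$ becomes $G_{T_l}(1/x_{n_{l-1}+1},\dots,1/x_{n_{l-1}+r})$. Lemma~\ref{lem:sym} and the definition of $\Phi_{T_l}$ now prove the claim for $l$.

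Applying Lemma~\ref{lem:sym} to $\Pi^{(k)}_{n_h,n-r}H_h$ completes the proof. No denominator vanishes, since the $\tau_j$ are distinct and positive.
\end{proof}

\subsection{A limit of the operators \texorpdfstring{$\Phi_T$}{Phi}}

Let $\Omega$ be the set of $y\in\mathbb C^r$ with $y_i\ne0$ and $|\arg y_i|<\pi/3$ for all $i$. For $t>0$, define
\[
 g_t(y)\coloneqq y_1\dotsm y_r\int_{\substack{v_1,\dots,v_r\ge0\\ v_1+\dots+v_r>t}}e^{-(v_1y_1+\dots+v_ry_r)}\,dv .
\]
This function is symmetric and holomorphic on $\Omega$, and $|g_t(y)|\le\prod_i|y_i|/\operatorname{Re}y_i\le2^r$ there. For positive $y$, it is the probability that a sum of independent exponential random variables with rates $y_1,\dots,y_r$ exceeds $t$. Expanding the Laplace transform of this sum in partial fractions gives
\begin{equation}\label{eq:gsum}
 g_t(y)=\sum_{i=1}^re^{-ty_i}\prod_{j\ne i}\frac{y_j}{y_j-y_i}
\end{equation}
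for distinct $y_i$. This identity extends to $\Omega$ by analytic continuation. Integrating over the complementary simplex gives, for fixed $y$,
\begin{equation}\label{eq:gsmall}
 g_t(y)=1-\frac{t^r}{r!}\,y_1\dotsm y_r+O(t^{r+1})\qquad(t\to0).
\end{equation}

The next lemma is where we need $k\ge2$. A set $T$ of many small numbers can have sum close to $t$, while the sum of their $k$th powers is close to zero.

\begin{lemma}\label{lem:limit}
Let $E$ be symmetric, holomorphic, and bounded on $\Omega$, and let $|S|=r$. Let $T$ run through a sequence of sets with $\max T\to0$ and $\sum_{b\in T}b\to t>0$. Then
\[
 (\Phi_TE)(S^{-1})\longrightarrow(E\,g_t)(S^{-1}).
\]
\end{lemma}
\begin{proof}
Fix $c>0$ with $c<a^{-k}$ for all $a\in S$. For $\operatorname{Re}Y_i\ge c$, let $y_i$ be the principal $k$th root of $Y_i$. Then $|\arg y_i|<\pi/(2k)$, so $y\in\Omega$. Since $|Y_i|\ge c$, we have
\begin{equation}\label{eq:pairbound}
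 \max\Bigl\{|Y_j-Y_i|,\ \Bigl|\frac{y_j(Y_j-Y_i)}{y_j-y_i}\Bigr|\Bigr\}
 \le k\max\{|Y_i|,|Y_j|\}\le\frac kc\,|Y_iY_j| .
\end{equation}

We first write $I_Z$ as a contour integral. Suppose that $|Z|\ge r$ and $c<b^{-k}$ for all $b\in Z$, and put
\[
 \omega_Z(Y)=\frac{\prod_{i\ne j}(1-Y_i/Y_j)}{\prod_{i}\bigl(Y_i\prod_{b\in Z}(1-b^kY_i)\bigr)} .
\]
Let $H$ be symmetric and holomorphic on $\Omega$, with $H(y)=O\bigl(\prod_i|Y_i|^{|Z|-r}\bigr)$ in the region $\operatorname{Re}Y_i\ge c$. Then
\begin{equation}\label{eq:contour}
 I_Z(H)=\frac1{r!\,(2\pi\mathrm i)^r}\int_{(c+\mathrm i\mathbb R)^r}H(y)\,\omega_Z(Y)\,dY .
\end{equation}
Indeed, by~\eqref{eq:pairbound} the numerator of $\omega_Z$ is $O(\prod_i|Y_i|^{r-1})$. So the integrand is $O(\prod_i|Y_i|^{-2})$ away from its poles, and we may close each line to the right. These contours are clockwise, and the residue of $1/(Y(1-b^kY))$ at $Y=b^{-k}$ is $-1$. The numerator of $\omega_Z$ kills the terms in which two variables use the same pole. Each $r$-subset of $Z$ then occurs in $r!$ orders, and each order gives the corresponding summand of $I_Z(H)$.

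For $T$ far enough along the sequence, we may apply~\eqref{eq:contour} with $Z=S\cup T$ and $H=EG_T$. Writing $W_T(Y)=\prod_{b\in T}(1-b^kY)^{-1}$, we obtain
\begin{equation}\label{eq:phiint}
 (\Phi_TE)(S^{-1})=\frac1{r!\,(2\pi\mathrm i)^r}\int_{(c+\mathrm i\mathbb R)^r}E(y)\,G_T(y)\prod_iW_T(Y_i)\,\omega_S(Y)\,dY .
\end{equation}
We have $\sum_{b\in T}b^k\le(\max T)^{k-1}\sum_{b\in T}b\to0$. Hence $W_T(Y_i)\to1$ and $Q_T(y_i)\to e^{-ty_i}$ pointwise. By~\eqref{eq:gsum}, the integrand converges almost everywhere to $Eg_t\,\omega_S$.

It remains to dominate the integrand. On the line $\operatorname{Re}Y_i=c$, we eventually have
\[
 |W_T(Y_i)|\le\prod_{b\in T}(1-cb^k)^{-1}\le2 .
\]
The powers $y_i,\dots,y_i^{k-1}$ have positive real part, so
\[
 |Q_T(y_i)W_T(Y_i)|=\prod_{b\in T}\bigl|1+by_i+\dots+(by_i)^{k-1}\bigr|^{-1}\le1 .
\]
The absolute value of the integrand in~\eqref{eq:phiint} is therefore at most
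\[
 2^{r-1}\sup_\Omega|E|\cdot|\omega_S(Y)|\sum_{i=1}^r\prod_{j\ne i}\Bigl|\frac{y_j}{y_j-y_i}\Bigr| ,
\]
which does not depend on $T$. The numerator of $\omega_S$ has absolute value $\prod_{i<j}|Y_j-Y_i|^2/\prod_i|Y_i|^{r-1}$. Combine each quotient $y_j/(y_j-y_i)$ with one factor $Y_j-Y_i$, and apply~\eqref{eq:pairbound}. On the lines of integration, the denominator of $\omega_S$ is at least a positive constant times $\prod_i|Y_i|^{r+1}$ in absolute value. Thus the bound above is $O(\prod_i|Y_i|^{-2})$, and it is integrable.

By dominated convergence and~\eqref{eq:contour} with $Z=S$, the limit is $I_S(Eg_t)=(Eg_t)(S^{-1})$.
\end{proof}

\subsection{The counterexamples}

\begin{lemma}\label{lem:moment}
If $r>k$, then there are a set $Z$ with $|Z|\ge r$ and a number $\theta>0$ such that
\[
 I_Z\bigl(e^{-\theta y_1\dotsm y_r}\bigr)<0 .
\]
\end{lemma}
\begin{proof}
Suppose that $F_Z(\theta)=I_Z(e^{-\theta y_1\dotsm y_r})$ is nonnegative for all $Z$ and all $\theta>0$. For an integer $m\ge1$, termwise integration gives
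\[
 M_m\coloneqq\int_0^\infty\theta^{km-1}F_Z(\theta)\,d\theta
 =(km-1)!\;I_Z\bigl((y_1\dotsm y_r)^{-km}\bigr)
 =(km-1)!\;\schur_{(m^r)}(b^k:b\in Z).
\]
The last equality is Lemma~\ref{lem:sym} for $k=1$ and $f=(x_1\dotsm x_r)^m$, evaluated at the numbers $b^k$. By the Cauchy--Schwarz inequality, $M_m^2\le M_{m-1}M_{m+1}$ for $m\ge2$.

Fix $d=|Z|$ and let all elements of $Z$ tend to $1$. The same inequalities then hold for the numbers $(km-1)!\,\schur_{(m^r)}(1^d)$. The hook-content formula gives
\[
 \lim_{d\to\infty}d^{-rm}\,\schur_{(m^r)}(1^d)=\prod_{i=0}^{r-1}\frac{i!}{(m+i)!}.
\]
Divide the $m$th inequality by $d^{2rm}$ and let $d\to\infty$. We find that $L_m=(km-1)!/\prod_{i=0}^{r-1}(m+i)!$ satisfies $L_m^2\le L_{m-1}L_{m+1}$. Hence the positive ratios
\[
 \frac{L_{m+1}}{L_m}=\frac{km(km+1)\dotsm(km+k-1)}{(m+1)(m+2)\dotsm(m+r)}
\]
are weakly increasing in $m$. But they tend to zero because $r>k$, a contradiction.
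\end{proof}

\begin{theorem}\label{thm:negative}
Let $k\ge2$ and $r>k$. There are an integer $n>r$ and infinitely many pairs of weak compositions $\beta,\gamma$ of length $n$ such that
\[
 \beta_{r+1}<\dots<\beta_n<\beta_1<\dots<\beta_r
 \qquad\text{and}\qquad
 [A_\beta]\rowMap_k(\kappa_\gamma)<0 .
\]
In particular, for every $k\ge2$ there are key polynomials whose image under $\rowMap_k$ is not atom-positive.
\end{theorem}
\begin{proof}
Choose $Z$ and $\theta$ as in Lemma~\ref{lem:moment}. For a positive integer $h$, put $t=(r!\,\theta/h)^{1/r}$. By~\eqref{eq:gsmall}, $g_t(y)^h$ tends to $e^{-\theta y_1\dotsm y_r}$ as $h\to\infty$, at every positive point $y$. Since $I_Z$ involves finitely many points, we can fix $h$ and $t$ with $I_Z(g_t^h)<0$.

We choose sets $T_h,T_{h-1},\dots,T_1$, in this order, so that
\begin{equation}\label{eq:induction}
 I_Z\bigl(\Phi_{T_h}\dotsm\Phi_{T_{l+1}}(g_t^{\,l})\bigr)<0
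 \qquad\text{for }l=h,h-1,\dots,0 .
\end{equation}
The case $l=h$ has just been established. Suppose that $l\ge1$, and that $T_h,\dots,T_{l+1}$ have been chosen so that~\eqref{eq:induction} holds for $l$. The expression $I_Z(\Phi_{T_h}\dotsm\Phi_{T_{l+1}}E)$ is a fixed linear combination of the finitely many values $E(S^{-1})$ with $S\subseteq Z\cup T_h\cup\dots\cup T_{l+1}$. Let
\[
 T_l=\Bigl\{\frac{2tj}{m(m+1)}:1\le j\le m\Bigr\}.
\]
The elements of this set have sum $t$, and their maximum tends to zero as $m\to\infty$. The function $g_t^{\,l-1}$ is symmetric, holomorphic, and bounded on $\Omega$. By Lemma~\ref{lem:limit}, $\Phi_{T_l}(g_t^{\,l-1})$ converges to $g_t^{\,l}$ at each of these points $S^{-1}$. For large $m$, the set $T_l$ therefore has at least $r$ elements, is disjoint from the sets already chosen, and gives~\eqref{eq:induction} for $l-1$.

The case $l=0$ of~\eqref{eq:induction} and Proposition~\ref{prop:nested} give $n$, a permutation $u\in\symS_n$, and a point $\tau$ with positive coordinates such that $C_u(\tau)<0$. Hence some coefficient $[x^\xi]C_u$ is negative. Proposition~\ref{prop:stable} now gives a pair $\beta,\gamma$ with the stated properties for every sufficiently large $N$.
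\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Schur expansions}

We have $\pi_{w_0}A_\beta=\schur_\beta$ if $\beta$ is a partition. If $\beta$ is not weakly decreasing, then $\pi_{w_0}A_\beta=0$, since $\pi_{w_0}(\pi_i-1)=0$. Theorem~\ref{thm:rule} thus has the following consequence.

\begin{corollary}
For every string-closed set $B$,
\[
 \pi_{w_0}\rowMap_k(f_B)=\sum_\nu\bigl|\{w\in B:\cont(w)=k\nu\text{ and $w$ is $k$-ballot}\}\bigr|\;\schur_\nu ,
\]
where $\nu$ runs over the partitions with at most $n$ parts. In particular, the image of a key polynomial or a flagged skew Schur polynomial under $\pi_{w_0}\rowMap_k$ is Schur-positive.
\end{corollary}

For the set in Example~\ref{ex:closed}(a), the polynomial $\rowMap_k(f_B)$ is symmetric and is fixed by $\pi_{w_0}$. The corollary is then the $k$-Yamanouchi rule of~\cite[Theorem~3]{AD}. In two variables every $\beta$ is monotone, so Theorem~\ref{thm:rule} also shows that the conjecture holds for $n\le2$.

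\subsection{Filtrations and remaining cases}

A module that is filtered by modules whose characters are atoms has an atom-positive character. For the compositions $\gamma$ in Theorem~\ref{thm:negative}, no module with character $\rowMap_k(\kappa_\gamma)$ admits such a filtration. Thus the theorem of Gros and Kaneda on good filtrations has no analogue for Demazure modules, even if one only asks for a filtration by atoms.

\begin{remark}
We have not bounded the number $n$ in Theorem~\ref{thm:negative}, and we do not know the smallest counterexample for any $k$. The proof does determine the form of the examples. The composition $\beta$ is a rotation of an arithmetic progression, and $\gamma$ is obtained from a strictly increasing sequence by cyclically shifting its entries within disjoint intervals.
\end{remark}

By Theorem~\ref{thm:rule}, the coefficient of $A_\beta$ is nonnegative when $\beta$ has no descent. By Theorem~\ref{thm:negative}, it can be negative when $\beta$ has one descent, at any prescribed position $r>k$. Our argument does not apply to descents at earlier positions.

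\begin{question}
Is $[A_\beta]\rowMap_k(\kappa_\gamma)$ nonnegative for all $\gamma$ whenever $\beta_{k+1}\le\dots\le\beta_n$?
\end{question}

\end{document}
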